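\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}

\title{Constant Terms of Holomorphic Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\len}[1]{\lvert#1\rvert}
\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
Topological modular forms predict that $k\dim V_k$ is divisible by $12$ for every holomorphic vertex operator algebra $V$ of central charge $24k$. We prove this, for all $k$, when $V$ has a self-dual integral form. We also show that the property passes to all permutation orbifolds, and that its $\ell$-primary part passes to cyclic orbifolds of order prime to $\ell$. The general case remains open.
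\end{abstract}

\maketitle

\section{Introduction}

Let $V=\bigoplus V_n$ be a holomorphic vertex operator algebra of central charge $24k>0$. Its character
$$Z_V=\sum_{n\geq0}\dim V_n\; q^{n-k}$$
is a modular function, with constant term $d(V)=\dim V_k$. According to the program of Segal, Stolz and Teichner, $\Delta^{-2k}Z_V$ should come from an element of $\pi_{-48k}\TMF$. The image of $\pi_*\TMF$ in the ring of modular forms is known \cite{hopkins}, and this led Lin and Pei \cite{lin-pei} to conjecture that
\begin{equation}\label{eq:conj}
k\,d(V)\equiv 0 \pmod{12}.
\end{equation}
Gaiotto and Johnson-Freyd had earlier made a conjecture of the same kind for superconformal theories \cite{gjf}. Lin and Pei observe that \eqref{eq:conj} would exclude the extremal vertex operator algebras of H\"ohn and Witten \cite{hoehn,witten} in central charges $48$, $72$, $96$ and $120$.

For the algebra attached to an even unimodular lattice, \eqref{eq:conj} follows from a theorem of Borcherds \cite[Theorem 12.1]{borcherds}, which says that $24$ divides $d(V)$. For $k=1$ it can be read from the list of Schellekens \cite{schellekens,ems}. It has been checked on many other examples, among them symmetric orbifolds of the moonshine module \cite{lin-pei,lin}.

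We do not prove \eqref{eq:conj} in general. We extend the theorem of Borcherds from lattices to all algebras with a self-dual integral form, and we follow $d(V)$ through two of the standard constructions of new algebras from old ones. The terms in the following statement are defined in \S\S\ref{sec:forms}--\ref{sec:perm}.

\begin{thm}\label{thm:main}
Let $V$ be a holomorphic vertex operator algebra of central charge $24k>0$.
\begin{enumerate}
\item If $V$ has a self-dual form over a subring $R\subset\C$, then $d(V)\in 12R$. If also $V_1\neq0$, then $d(V)\in 24R$.
\item Let $U$ be the orbifold of $V$ by a cyclic group of order $n$. Then $n\,d(U)\equiv d(V)$ modulo $3$ if $3\nmid n$, and modulo $4$ if $n$ is odd.
\item Let $U$ be a permutation orbifold of $V^{\otimes N}$, for any subgroup of $\Sigma_N$ and any discrete torsion. If $m$ is an integer such that $12\mid m\,d(V)$, then $12\mid Nm\,d(U)$.
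\end{enumerate}
\end{thm}

No integral form is assumed in (2) or (3).

\begin{cor}\label{cor:class}
Let $\mathcal C$ be the smallest class of holomorphic vertex operator algebras of central charge divisible by $24$ which contains those of central charge $24$ and those with a self-dual form over the algebraic integers, and which is closed under tensor products, permutation orbifolds, and cyclic orbifolds of order prime to $6$. Then \eqref{eq:conj} holds throughout $\mathcal C$.
\end{cor}

The arguments are elementary, and several of their ingredients are well known. The vanishing of constant terms in weight $2$ is the basis of Borcherds's proof, of Gritsenko's congruences for Jacobi forms \cite{gritsenko}, and of the trace identities of \cite{schellekens,dong-mason}. Traces of weight $2$ fields were computed by projecting to the Virasoro element in \cite{matsuo}. In \S\ref{sec:perm} we use the twisted sector construction of \cite{dmvv,bantay}, which Ganter \cite{ganter} has interpreted as a power operation. To our knowledge the three statements of Theorem \ref{thm:main} have not been proved before in this generality.

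\section{Constant terms of modular functions}

By a \dfn{modular form} we mean a form for $\SL_2(\Z)$ which is holomorphic on the upper half plane and meromorphic at the cusp. A \dfn{modular function} is a form of weight $0$. The modular functions with coefficients in a subring $R\subset\C$ make up the ring $R[j]$, where $j=E_4^3/\Delta$. Put $\rho=e^{2\pi i/3}$, so that $j(\rho)=0$ and $j(i)=1728$. The normalized Eisenstein series satisfy
$$E_2\equiv E_4\equiv E_6\equiv 1\pmod{24},$$
and $E_2(\tau)-3/(\pi\im\tau)$ transforms with weight $2$.

Write $d(f)$ for the constant term of a $q$-series $f$. If $\psi$ is a modular form of weight $2$, then $\psi\,dq/q$ is a differential on the $j$-line with no pole away from the cusp. By the residue theorem,
\begin{equation}\label{eq:residue}
d(\psi)=0.
\end{equation}

\begin{prop}\label{prop:values}
For $f\in\Z[j]$ we have $d(f)\equiv f(\rho)\equiv f(i)\pmod{24}$. In particular, $d\colon\Z[j]\to\Z/24$ is a ring homomorphism.
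\end{prop}
\begin{proof}
Write $f=f(\rho)+f_0$ with $f_0\in j\Z[j]$. Since $j/E_4=E_4^2/\Delta$, the series $f_0E_6/E_4$ is a modular form of weight $2$. It has integer coefficients and is congruent to $f_0$ modulo $24$. Hence $24\mid d(f_0)$ by \eqref{eq:residue}. The second congruence holds because $24\mid1728$.
\end{proof}

We will also need to express divisibility of $d(f)$ as the existence of an integral series with a given failure of modularity.

\begin{prop}\label{prop:criterion}
For $f\in\Z[j]$ and $m\in\Z$, the following are equivalent.
\begin{enumerate}
\item $12$ divides $m\,d(f)$.
\item There is a series $\phi\in\Z((q))$ such that $\phi-\frac{m}{12}E_2f$ is a modular form of weight $2$.
\end{enumerate}
\end{prop}
\begin{proof}
Given (2), we have $m\,d(E_2f)=12\,d(\phi)$ by \eqref{eq:residue}, while $d(E_2f)\equiv d(f)$ modulo $24$. This gives (1).

Given (1), we have $12\mid mf(\rho)$ by Proposition \ref{prop:values}. With $f_0$ as in the proof of that proposition, the series
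$$\phi=\frac{m}{12}\Bigl(E_2f-\frac{E_6}{E_4}f_0\Bigr)
=\frac{mf(\rho)}{12}\,E_2+\frac{m}{12}\Bigl(E_2-\frac{E_6}{E_4}\Bigr)f_0$$
has integer coefficients, and satisfies (2).
\end{proof}

\section{Integral forms}
\label{sec:forms}

A vertex operator algebra $V=\bigoplus_{n\geq0}V_n$ over $\C$ is \dfn{holomorphic} if $V_0=\C\vac$, it is simple, rational and $C_2$-cofinite, and it is its own unique irreducible module. From now on $V$ is holomorphic of central charge $24k>0$, with Virasoro element $\omega$.

Such a $V$ is isomorphic to its contragredient. Thus $L_1V_1=0$, and $V$ carries a unique nondegenerate symmetric invariant form with $(\vac,\vac)=1$ \cite{li}. The adjoint of $L_n$ is $L_{-n}$, so that
$$L_2u=(u,\omega)\vac\quad\text{for $u\in V_2$},\qquad (\omega,\omega)=12k.$$

For $v\in V_w$ let $o(v)=v_{(w-1)}$ be the mode of $v$ which preserves degrees. If $v$ is primary, then Zhu's theorem \cite{zhu} says that
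\begin{equation}\label{eq:zhu}
\sum_{n\geq0}\tr_{V_n}o(v)\;q^{n-k}\quad\text{is a modular form of weight $w$.}
\end{equation}
(The theorem allows a character of $\SL_2(\Z)$, independent of $v$. It is trivial here, because $Z_V$ is invariant under $\tau\mapsto\tau+1$, and this transformation generates the abelianization.) In particular $Z_V\in\Z[j]$.

\begin{prop}\label{prop:trace}
For every $u\in V_2$,
$$\tr_{V_k}o(u)=\frac{(u,\omega)}{12}\,d(V).$$
\end{prop}
\begin{proof}
For $h\in V_1$ we have $L_1L_{-1}h=2h$ and $L_2L_{-1}h=0$. Put $h=\frac12L_1u$ and $a=(u,\omega)/12k$. Then
$$v=u-L_{-1}h-a\omega$$
is killed by $L_1$ and $L_2$, and so is primary. By \eqref{eq:zhu} and \eqref{eq:residue}, the trace of $o(v)$ on $V_k$ is zero.

The vector $h$ is primary of weight $1$, and there are no nonzero modular forms of odd weight. Thus $o(L_{-1}h)=-o(h)$ also has trace zero. Finally $o(\omega)=L_0$ acts on $V_k$ as $k$, so the trace of $o(u)$ is $ak\,d(V)$.
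\end{proof}

Let $R$ be a subring of $\C$. A \dfn{self-dual form} of $V$ over $R$ is a graded $R$-submodule $M=\bigoplus M_n$ of $V$ such that
\begin{enumerate}
\item each $M_n$ is finitely generated and projective, and $M_n\otimes_R\C=V_n$;
\item $M$ contains $\vac$, and is closed under all the products $u_{(r)}v$;
\item the invariant form restricts to a perfect pairing $M_n\times M_n\to R$ for each $n$.
\end{enumerate}
The algebras of even unimodular lattices have self-dual forms over $\Z$ \cite{borcherds-va}, and so does the moonshine module \cite{carnahan}.

\begin{lemma}\label{lemma:primitive}
If $M$ is a self-dual form, there is an element $u\in M_2$ with $(u,\omega)=1$.
\end{lemma}
\begin{proof}
Let $I\subset\C$ be the $R$-module of all values $(u,\omega)$ with $u\in M_2$. Since the pairing is perfect, there are elements $x_s,y_s\in M_2$ such that $v=\sum_s(x_s,v)y_s$ for all $v\in V_2$. Take $v=\omega$. We find that $L_0$ is a combination, with coefficients in $I$, of the operators $o(y_s)$, each of which preserves $M$. Hence $n(x,y)=(L_0x,y)$ lies in $I$ for all $x,y\in M_n$.

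If $V_n\neq0$, the values $(x,y)$ generate the unit ideal of $R$, and so $n\in I$. Now $V_2$ contains $\omega$, and $V_3$ contains $L_{-1}\omega$, which is nonzero because $L_1L_{-1}\omega=4\omega$. Thus $1=3-2$ lies in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Choose $u$ as in Lemma \ref{lemma:primitive}. The operator $o(u)$ preserves $M_k$, so its trace on $V_k$ lies in $R$. By Proposition \ref{prop:trace} this trace is $d(V)/12$.

Now suppose that $V_1\neq0$, and let $h,h'\in M_1$. Write $h_r$ for $h_{(r)}$; its adjoint is $-h_{-r}$. For $u=h_{-1}h'$ we have $L_2u=h_1h'$, so that $(u,\omega)=-(h,h')$. We also have
$$o(u)=h'_0h_0+\sum_{r>0}\bigl(h_{-r}h'_r+h'_{-r}h_r\bigr).$$
We claim that the trace of this operator on $M_k$ lies in $2R$.

The two terms indexed by $r$ are adjoint to one another, and so have the same trace. For the first term we may localize at a maximal ideal of $R$, and assume that $M_k$ is free, with Gram matrix $S$. The matrices $A=Sh_0$ and $B=h_0'S^{-1}$ are skew-symmetric, with entries in $R$. Therefore
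$$\tr(h_0'h_0)=\tr(BA)=2\sum_{s<t}B_{st}A_{ts}\in 2R,$$
which proves the claim.

By Proposition \ref{prop:trace}, $(h,h')\,d(V)\in24R$. The values $(h,h')$ generate the unit ideal, so $d(V)\in24R$.
\end{proof}

\begin{rem}
The result applies to one prime at a time. If $3$ is not invertible in $R$ then $3\mid d(V)$, and if $2$ is not invertible in $R$ then $4\mid d(V)$.
\end{rem}

All that the proof needs is control of the trace of a single operator, and this is sometimes available without a form. By an \dfn{Ising vector} we mean an element $e\in V_2$, with $L_1e=0$, which is the Virasoro element of a copy of the simple Virasoro algebra $L(\frac12,0)$.

\begin{cor}
If $V$ contains an Ising vector, then $3\mid d(V)$.
\end{cor}
\begin{proof}
The operator $o(e)$ is self-adjoint, and $o(e)e=o(e)\omega=2e$. Hence $(e,\omega)=(e,e)=\frac14$. The eigenvalues of $o(e)$ lie in $\frac1{16}\Z$, since $V$ is a sum of irreducible $L(\frac12,0)$-modules, whose lowest weights are $0$, $\frac12$ and $\frac1{16}$. By Proposition \ref{prop:trace}, $d(V)/48\in\frac1{16}\Z$.
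\end{proof}

\section{Cyclic orbifolds, and level structures}
\label{sec:cyclic}

Let $g$ be an automorphism of $V$ of order $n$, such that the irreducible $g$-twisted module has lowest weight in $\frac1n\Z$. Put $\zeta=e^{2\pi i/n}$. We use the following results of van Ekeren, M\"oller and Scheithauer \cite[\S5]{ems}. The fixed subalgebra $V^g$ has $n^2$ irreducible modules $W^{(a,b)}$, with $a,b\in\Z/n$. They can be labeled so that $V=\bigoplus_bW^{(0,b)}$, and so that their characters satisfy
\begin{align*}
\chi_{a,b}(\tau+1)&=\zeta^{ab}\chi_{a,b}(\tau),\\
\chi_{a,b}(-1/\tau)&=\frac1n\sum_{a',b'}\zeta^{-ab'-a'b}\chi_{a',b'}(\tau).
\end{align*}
Furthermore, $U=\bigoplus_aW^{(a,0)}$ is a holomorphic vertex operator algebra of the same central charge. This is the \dfn{orbifold} of $V$ by $\langle g\rangle$.

The idea of the next proof is that $nZ_U-Z_V$ is a transfer from modular curves with level structure, and that the relevant automorphisms of the elliptic curves with $j=0$ and $j=1728$ fix none of these structures.

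\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For a row vector $x=(a,c)\in(\Z/n)^2$, put
$$Z_x=\sum_b\zeta^{bc}\chi_{a,b}.$$
The formulas above give $Z_{(a,c)}(\tau+1)=Z_{(a,a+c)}(\tau)$ and $Z_{(a,c)}(-1/\tau)=Z_{(c,-a)}(\tau)$. Hence
\begin{equation}\label{eq:covariance}
Z_x(\gamma\tau)=Z_{x\gamma}(\tau)\qquad\text{for all $\gamma\in\SL_2(\Z)$}.
\end{equation}
We have $Z_0=Z_V$ and $\sum_xZ_x=nZ_U$. Thus
$$f=nZ_U-Z_V=\sum_{x\neq0}Z_x,$$
and $f\in\Z[j]$.

By \eqref{eq:covariance}, the coefficients of the polynomial $\prod_x(T-Z_x)$ are modular functions. Their expansions have coefficients in $\Z[\zeta]$, so they lie in $\Z[\zeta][j]$. It follows that all the values $Z_x(\rho)$ and $Z_x(i)$ are algebraic integers.

Suppose $3\nmid n$. Let $\gamma\in\SL_2(\Z)$ be an element of order $3$ fixing $\rho$. Since $\det(\gamma-1)=3$, the group $\langle\gamma\rangle$ acts freely on the nonzero vectors of $(\Z/n)^2$. By \eqref{eq:covariance} the function $x\mapsto Z_x(\rho)$ is constant on orbits. So $f(\rho)/3$ is a rational number and an algebraic integer, whence $3\mid f(\rho)$.

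Suppose $n$ is odd. Let $\gamma$ be an element of order $4$ fixing $i$. Since $\gamma^2=-1$, the group $\langle\gamma\rangle$ again acts freely on the nonzero vectors, and in the same way $4\mid f(i)$.

In each case the result follows from Proposition \ref{prop:values}.
\end{proof}

\section{Permutation orbifolds, and isogenies}
\label{sec:perm}

We regard a function of weight $w$ on the upper half plane as a function of lattices in $\C$, homogeneous of degree $-w$, by means of $\Lambda=\Z\tau+\Z$.

Fix a subgroup $G\subset\Sigma_N$ and a $2$-cocycle $\alpha$ on $G$ with values in $\C^\times$, the \dfn{discrete torsion}. For commuting elements $g,h$ put $\epsilon(g,h)=\alpha(g,h)/\alpha(h,g)$. This function is invariant under conjugation, and $\epsilon(g,-)$ is a character of the centralizer $C_G(g)$. On each abelian subgroup, $\epsilon$ is bimultiplicative and alternating.

A commuting pair $(g,h)$ is the same thing as a homomorphism $\Lambda\to G$, with $1\mapsto g$ and $\tau\mapsto h^{-1}$. The number $\epsilon(g,h)$ depends only on this homomorphism, and not on the oriented basis of $\Lambda$. Let $\xi$ be an orbit of $\Lambda$ on $\{1,\dots,N\}$, and let $\Lambda_\xi\subset\Lambda$ be the stabilizer of a point of $\xi$. Suppose that $\xi$ consists of $a_\xi$ cycles of $g$, each of length $c_\xi$, and that $h^{a_\xi}=g^{b_\xi}$ on $\xi$. Then
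$$\Lambda_\xi=c_\xi(\Z\tau_\xi+\Z),\qquad
\tau_\xi=\frac{a_\xi\tau+b_\xi}{c_\xi},\qquad \len{\xi}=a_\xi c_\xi.$$
For a modular function $f$, define
\begin{equation}\label{eq:perm}
f_G=\frac1{\len G}\sum_{gh=hg}\epsilon(g,h)\prod_\xi f(\Lambda_\xi).
\end{equation}
This depends only on the lattice $\Lambda$, and so is again a modular function.

Formula \eqref{eq:perm}, with $f=Z_V$, is the formula for the character of the orbifold of $V^{\otimes N}$ by $G$ \cite{dmvv,bantay,bdm}. It is all that we use about that orbifold. Accordingly, by a \dfn{permutation orbifold} of $V^{\otimes N}$ we mean any holomorphic vertex operator algebra of central charge $24Nk$ whose character is $(Z_V)_G$ for some $G$ and $\alpha$. Part (3) of Theorem \ref{thm:main} is then a special case of the following.

\begin{prop}\label{prop:perm}
If $f\in\Z[j]$ and $12\mid m\,d(f)$, then $f_G\in\Z[j]$ and $12\mid Nm\,d(f_G)$.
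\end{prop}

We first prove an integrality statement with an extra variable. Put $y=e^z$.

\begin{lemma}\label{lemma:integral}
Let $F(\tau,z)\in\Z[y^{\pm1}]((q))$. Then the series
$$F_G(\tau,z)=\frac1{\len G}\sum_{gh=hg}\epsilon(g,h)\prod_\xi F(\tau_\xi,a_\xi z)$$
lies in $\Z[y^{\pm1}]((q^{1/N!}))$.
\end{lemma}
\begin{proof}
Choose a bigraded super vector space $H=\bigoplus H_{n,r}$ whose graded superdimension $\sum\operatorname{sdim}H_{n,r}\,q^ny^r$ is $F$. We may take $\bigoplus_rH_{n,r}$ to be finite dimensional for each $n$, and zero for $n\ll0$.

For $g\in G$, let $H_g$ be the tensor product of one copy of $H$ for each cycle of $g$. In the copy belonging to a cycle of length $c$, give $H_{n,r}$ the bidegree $(n/c,r)$. The centralizer of $g$ in $\Sigma_N$ is a product of wreath products $\Z/c\wr\Sigma_{N_c}$. It acts on $H_g$ as follows. A cycle of $g$ of length $c$ acts on $H_{n,r}$, in its own factor, by $e^{2\pi in/c}$. The symmetric groups permute the factors, with the usual signs.

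Let $h\in C_G(g)$, and let $\xi$ be an orbit of $\langle g,h\rangle$. Then $h$ permutes cyclically the $a_\xi$ factors belonging to $\xi$, and $h^{a_\xi}$ acts on each of them as $g^{b_\xi}$. Its graded supertrace on their tensor product is therefore
$$\sum_{n,r}\operatorname{sdim}H_{n,r}\;e^{2\pi inb_\xi/c_\xi}\,q^{a_\xi n/c_\xi}\,y^{a_\xi r}=F(\tau_\xi,a_\xi z).$$
The supertrace of $h$ on $H_g$ is the product of these series.

Averaging over $h\in C_G(g)$ against $\epsilon(g,h)$ gives the graded superdimension of the subspace of $H_g$ on which $C_G(g)$ acts by $\epsilon(g,-)^{-1}$. The series $F_G$ is the sum of these superdimensions over representatives $g$ of the conjugacy classes of $G$, and so has integer coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perm}]
Choose $\phi$ as in Proposition \ref{prop:criterion}, and apply the lemma to
$$F=f+(y-2+y^{-1})\,\phi=f+\phi\,z^2+O(z^4).$$
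We get $F_G=f_G+\phi_Gz^2+O(z^4)$, where
\begin{equation}\label{eq:phiG}
\phi_G=\frac1{\len G}\sum_{gh=hg}\epsilon(g,h)\sum_\xi a_\xi^2\,\phi(\tau_\xi)\prod_{\xi'\neq\xi}f(\tau_{\xi'}).
\end{equation}
The series $F_G$ has integer coefficients and is invariant under $y\mapsto y^{-1}$. Since $y^r+y^{-r}=2+r^2z^2+O(z^4)$, both $f_G$ and $\phi_G$ have integer coefficients. In particular $f_G\in\Z[j]$.

It remains to see how $\phi_G$ transforms. By the choice of $\phi$, the function
$$\phi^*(\tau)=\phi(\tau)-\frac{m\,f(\tau)}{4\pi\im\tau}$$
transforms with weight $2$. Let $\phi_G^*$ be the result of replacing $\phi$ by $\phi^*$ in \eqref{eq:phiG}. Homogeneity gives
$$a_\xi^2\,\phi^*(\tau_\xi)=\len{\xi}^2\,\phi^*(\Lambda_\xi).$$
Thus $\phi_G^*$ depends only on $\Lambda$ and is homogeneous of degree $-2$; that is, it transforms with weight $2$.

On the other hand $a_\xi^2/\im\tau_\xi=\len{\xi}/\im\tau$, and $\sum_\xi\len{\xi}=N$ for every commuting pair. Hence
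$$\phi_G^*(\tau)=\phi_G(\tau)-\frac{Nm\,f_G(\tau)}{4\pi\im\tau}.$$
It follows that the holomorphic function $\phi_G-\frac{Nm}{12}E_2f_G$ transforms with weight $2$. Its expansion has finite principal part, so it is a modular form. In particular $\phi_G$ involves only integer powers of $q$. Proposition \ref{prop:criterion} now gives $12\mid Nm\,d(f_G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
In central charge $24$, every possible value of $\dim V_1$ is a multiple of $12$ \cite{schellekens,ems}. An algebra with a self-dual form over the algebraic integers has $12\mid d(V)$ by Theorem \ref{thm:main}(1).

Suppose that $V$ and $V'$ satisfy \eqref{eq:conj}. By Proposition \ref{prop:values},
$$(k+k')\,d(V\otimes V')\equiv k\,d(V)\,d(V')+d(V)\,k'\,d(V')\equiv0\pmod{12}.$$
For a cyclic orbifold of order $n$ prime to $6$ we have $n\,d(U)\equiv d(V)$ modulo $12$, by Theorem \ref{thm:main}(2). For a permutation orbifold, apply Theorem \ref{thm:main}(3) with $m=k$.
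\end{proof}

\section{Some examples}

The class $\mathcal C$ contains algebras for which the factor $k$ in \eqref{eq:conj} is needed. Write
$$J=j-744=q^{-1}+196884\,q+21493760\,q^2+\cdots.$$
The permutation orbifolds below are by cyclic groups, and so exist by \cite{ems}.

\begin{prop}
There are algebras $U_2$, $U_3$, $U_4$ in $\mathcal C$, of central charges $48$, $72$, $96$, such that
$$d(U_2)\equiv2\pmod 4,\qquad d(U_3)\equiv2\pmod3,\qquad d(U_4)\equiv1\pmod 2.$$
If $U_3$ has a self-dual form over $R$, then $3$ is invertible in $R$. If $U_2$ or $U_4$ has one, then $2$ is invertible in $R$.
\end{prop}
\begin{proof}
For $G=\Z/2\subset\Sigma_2$ and $G=\Z/3\subset\Sigma_3$, formula \eqref{eq:perm} gives
$$d(f_{\Z/2})=\tfrac12\bigl(d(f^2)+3\,d(f)\bigr),\qquad
d(f_{\Z/3})=\tfrac13\bigl(d(f^3)+8\,d(f)\bigr).$$
Let $U_3$ be the $\Z/3$-orbifold of the cube of the moonshine module. Then $f=J$, and $d(U_3)=21493760\equiv2\pmod3$.

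There is an algebra of central charge $24$ with character $J+36$ \cite{ems}. Let $U_2$ be the $\Z/2$-orbifold of its square. Then $d(U_2)=197586\equiv2\pmod4$.

Let $U_4$ be the $\Z/2$-orbifold of the square of $U_2$. For $f=Z_{U_2}$ we have $4\mid d(f^2)$ by Proposition \ref{prop:values}, so $d(U_4)$ is odd.

The statements about forms follow from Theorem \ref{thm:main}(1).
\end{proof}

An algebra of central charge $24k$ is \dfn{extremal} if it agrees with its Virasoro subalgebra in degrees $\leq k$. In that case $d(V)$ is the number of partitions of $k$ with no part equal to $1$. For $k=2,3,4,5$ this number is $1,1,2,2$.

\begin{cor}
The class $\mathcal C$ contains no extremal algebra of central charge $48$, $72$, $96$ or $120$. An extremal algebra of central charge $48$ or $120$ cannot be reached from a member of $\mathcal C$ by a sequence of cyclic orbifolds all of odd order, nor by a sequence all of order prime to $3$.
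\end{cor}
\begin{proof}
The values of $k\,d(V)$ are $2$, $3$, $8$ and $10$. None is divisible by $12$, so the first claim follows from Corollary \ref{cor:class}. The first and last are divisible by neither $4$ nor $3$, so the second claim follows from Theorem \ref{thm:main}(2).
\end{proof}

\begin{rem}
These results do not decide whether such extremal algebras exist. Nor do they show that the $\ell$-primary part of \eqref{eq:conj}, for $\ell=2$ or $3$, passes to the orbifold by an arbitrary automorphism of order $\ell$. The algebras $U_2$ and $U_3$ show that the congruence of Theorem \ref{thm:main}(2) fails in that case.
\end{rem}

\end{document}
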